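\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Generic absence of finite blocking by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerber and Ku proved that, for a dense $G_{\delta}$ set of Riemannian
metrics on a closed manifold of dimension at least two, the geodesics
joining two given points cannot be blocked by finitely many other points.
We give a short proof of their theorem in its full form. It uses one
explicit conformal change of metric. A dimension count then disposes of
overlapping geodesics, conjugate points and triple intersections.
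\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected $C^{\infty}$ manifold of dimension
$n\ge2$, and $\mathbb{G}$ is the space of $C^{\infty}$ Riemannian metrics
on $M$. A \emph{geodesic} will always be a nonconstant geodesic segment,
parametrized on $[0,1]$ with constant speed.

Let $g\in\mathbb{G}$ and $x,y\in M$, where $x=y$ is allowed. A set
$P\subset M\setminus\{x,y\}$ that meets all $g$-geodesics from $x$ to $y$
is a \emph{blocking set}. If $P$ can be taken finite, then $(x,y)$ has the
\emph{finite blocking property} for $g$. Otherwise we call the triple
$(x,y,g)$ \emph{insecure}. The metric $g$ is \emph{secure} if none of its
triples is insecure, and \emph{totally insecure} if all of them are.

\medskip
\noindent\textbf{Question.} \emph{How common are insecure triples?}
\medskip

Gerber and Ku \cite{GK} gave the following answer, and our purpose is to
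prove it more simply. On $M\times\mathbb{G}$ and
$M\times M\times\mathbb{G}$, the $C^{k}$ topology is the product of the
usual topology on each copy of $M$ and the $C^{k}$ topology on
$\mathbb{G}$.

\begin{thm}[Gerber--Ku]\label{thm:main}
Each of the following sets contains a countable intersection of
$C^{1}$-open, $C^{\infty}$-dense subsets of the indicated space:
\begin{enumerate}
\item $\{g:(x,y,g)\text{ is insecure}\}\subset\mathbb{G}$, for any fixed
$x,y\in M$, equal or not;
\item $\{(x,y,g):(x,y,g)\text{ is insecure}\}\subset
M\times M\times\mathbb{G}$;
\item $\{(x,g):(x,x,g)\text{ is insecure}\}\subset M\times\mathbb{G}$.
\end{enumerate}
Each contains a dense $G_{\delta}$ set in the $C^{k}$ topology, for every
$k\in\{1,2,\dots,\infty\}$.
\end{thm}

As in \cite{GK}, one also obtains a statement about a single metric.

\begin{cor}\label{cor}
Let $k\in\{1,2,\dots,\infty\}$. For all $g$ in a dense $G_{\delta}$ subset
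of $\mathbb{G}$ with the $C^{k}$ topology, $(x,y,g)$ is insecure for a
dense $G_{\delta}$ set of pairs $(x,y)$, and $(x,x,g)$ is insecure for a
dense $G_{\delta}$ set of points $x$.
\end{cor}

Flat metrics are secure \cite{GS}, and conjecturally no others are
\cite{BuG,LS}. Bangert and Gutkin \cite{BaG} established total insecurity
for all surfaces of genus at least two. For $n\ge3$ and $k\ge2$, Rademacher
\cite{R} showed that, for a $C^{k}$-generic metric, the geodesics joining
two given points are simple and have disjoint interiors. This implies
generic insecurity in that range. His proof relies on the bumpy metric
theorem \cite{A} and on a nondegeneracy theorem of Bettiol and Giamb\`o
\cite{BeG}. Dahinden and de Pooter \cite{DP} adapted it to Hamiltonian
flows.

The proof in \cite{GK} builds geodesics one at a time. It needs four
perturbation lemmas, which merge foliations, merge geodesics, remove
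conjugate points and avoid a finite set, and it distinguishes cases
according to how a new geodesic overlaps the old ones. We use a single
perturbation, no induction and no Jacobi fields. The idea is to cut
geodesics wherever they visit $x$ or $y$. Distinct pieces cannot overlap,
so their end directions can be moved independently by changing the metric.
Asking two pieces to fit together smoothly then imposes $n-1$ conditions.
Generically this never happens at $x$ or $y$. Nor does it happen three
times at some other point, because that point supplies only $n<3(n-1)$
parameters.

Several ingredients are borrowed. From \cite{GK} we keep the plan of
combining Serre's theorem with the absence of triple intersections, the
idea of splicing two nearby geodesics, and the use of a topological
argument for $C^{1}$-stability. Making a nearly geodesic curve into a
geodesic by a conformal change is a known device; in \cite{MSS} it removes
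triple points of closed geodesics on surfaces. Kaloshin, Wyman and Xi
\cite{KWX} obtain transversality by moving the end of one non-closed
geodesic conformally, after treating closed geodesics with the bumpy metric
theorem. Our Lemma \ref{lem:transverse} follows the usual proof of the
multijet transversality theorem \cite[Chapter II, \S4]{GG}.

Section 2 contains the perturbation and its consequences, and Section 3
contains the count.

\section{Preliminary results}

Apart from basic differential geometry and the theorems of Baire and
Brouwer, we use two classical results. The first is due to Serre
\cite[Chapter IV]{S}; see also \cite{NR}.

\begin{thm}\label{thm:Serre}
For every $g\in\mathbb{G}$, any two points of $M$, equal or not, are joined
by infinitely many $g$-geodesics.
\end{thm}

These geodesics may overlap, as they do on the round sphere. The second
result is the parametric form of Sard's theorem
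\cite[Chapter 2, \S3]{GP}.

\begin{thm}\label{thm:Sard}
Let $F:A\times O\to Y$ be a smooth submersion of finite-dimensional
manifolds, and let $W$ be a submanifold of $Y$. Then $F(a,\cdot)$ is
transverse to $W$ for almost every $a\in A$.
\end{thm}

Let $V$ be the manifold of nonzero tangent vectors of $M$. Let
$S=V/\mathbb{R}_{>0}$ be the bundle of directions, with projection
$\pi:S\to M$, and write $[v]\in S$ for the direction of $v$. Neither $V$
nor $S$ depends on a metric. Given $g$, we identify an $m$-tuple of
$g$-geodesics $(\gamma_{1},\dots,\gamma_{m})$ with the point
$\mathbf{v}\in V^{m}$ formed by their initial velocities. The
\emph{end map} is
\[
E_{g}:V^{m}\to S^{2m},\qquad
E_{g}(\mathbf{v})=\bigl([\gamma_{1}'(0)],[\gamma_{1}'(1)],\dots,
[\gamma_{m}'(0)],[\gamma_{m}'(1)]\bigr).
\]

\begin{defn}
A time $\tau\in(0,1)$ is \emph{private} for $\gamma_{i}$ if
$\gamma_{j}(t)=\gamma_{i}(\tau)$ holds only when $(j,t)=(i,\tau)$. The
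tuple is \emph{free} if each of its members has a private time.
\end{defn}

The next lemma is the only perturbation we make. It says that the ends of a
free tuple can be given any nearby positions and directions.

\begin{lem}\label{lem:steer}
Let $\mathbf{v}_{0}$ be free for $g$, and let
$a_{0}=E_{g}(\mathbf{v}_{0})$. For $a$ in an open neighborhood $A$ of
$a_{0}$ in $S^{2m}$, there are $u_{a}\in C^{\infty}(M)$ and
$\mathbf{v}_{a}\in V^{m}$, depending smoothly on $a$, such that
\[
u_{a_{0}}=0,\qquad\mathbf{v}_{a_{0}}=\mathbf{v}_{0},\qquad
E_{e^{2u_{a}}g}(\mathbf{v}_{a})=a.
\]
\end{lem}

\begin{proof}
Suppose first that the tuple is a single geodesic $\gamma$, with private
time $\tau$. Near $\gamma(\tau)$, take coordinates
$(t,w)\in\mathbb{R}\times\mathbb{R}^{n-1}$ in which $\gamma(t)=(t,0)$ for
$t$ near $\tau$, and put $Q_{r}=\{|t-\tau|\le r,\ |w|\le r\}$. Since $\tau$
is private, we can fix a small $\delta>0$ such that $Q_{3\delta}$ lies in
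the chart and $\gamma(t)\in Q_{3\delta}$ only when $|t-\tau|\le3\delta$.

For $a=(\xi,\eta)$ near $a_{0}$, let $\alpha$ and $\beta$ be the
$g$-geodesics of the same length as $\gamma$ with $[\alpha'(0)]=\xi$ and
$[\beta'(1)]=\eta$. Fix a smooth function $h$ that equals $0$ for
$t\le\tau-\delta$ and $1$ for $t\ge\tau+\delta$. Let $c_{a}$ be the curve
that follows $\alpha$ until time $\tau-\delta$, follows $\beta$ from time
$\tau+\delta$ on, and in between is given in coordinates by
\[
c_{a}=(1-h)\alpha+h\beta.
\]
Then $c_{a_{0}}=\gamma$, and $c_{a}$ is a regular curve with end directions
$\xi$ and $\eta$. Let $T$ be its unit tangent and $\kappa_{a}=\nabla_{T}T$
its curvature vector for $g$. We have $\kappa_{a_{0}}=0$, and
$\kappa_{a}(t)=0$ for $|t-\tau|\ge\delta$.

The map $\Phi_{a}(t,w)=c_{a}(t)+(0,w)$ is the identity when $a=a_{0}$. So
for $a$ near $a_{0}$ it embeds $Q_{2\delta}$ in $Q_{3\delta}$, and
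$c_{a}(t)\notin\Phi_{a}(Q_{\delta})$ when $|t-\tau|\ge2\delta$. Fix a
smooth function $\chi(w)$, equal to $1$ near $0$ and supported in
$|w|\le\delta$. For $(t,w)\in Q_{2\delta}$, set
\begin{equation}\label{eq:u}
u_{a}(\Phi_{a}(t,w))=\chi(w)\,g_{c_{a}(t)}\bigl(\kappa_{a}(t),(0,w)\bigr).
\end{equation}
This function is supported in $\Phi_{a}(Q_{\delta})$. Extended by zero, it
is smooth on $A\times M$ if $A$ is small, and $u_{a_{0}}=0$.

Along all of $c_{a}$ we have $u_{a}=0$ and $\nabla u_{a}=\kappa_{a}$.
Indeed, for $|t-\tau|\ge2\delta$ all these quantities vanish. For the other
$t$, formula \eqref{eq:u} shows that $du_{a}$ and $g(\kappa_{a},\cdot)$
agree on the vectors $(0,w)$, and both vanish on $T$. The Levi-Civita
connection $\tilde{\nabla}$ of $e^{2u_{a}}g$ therefore satisfies
\[
\tilde{\nabla}_{T}T=\nabla_{T}T+2\,du_{a}(T)\,T-\nabla u_{a}=0.
\]
Thus $c_{a}$, reparametrized with constant speed, is a geodesic of
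$e^{2u_{a}}g$. Its initial velocity is
$\mathbf{v}_{a}=\operatorname{length}_{g}(c_{a})\,T(0)$, which is smooth in
$a$.

For general $m$, do this for each $\gamma_{i}$, with a box $Q_{3\delta}$
that misses the other geodesics. For $a$ near $a_{0}$ the box also misses
the other new curves, so we may take $u_{a}$ to be the sum of the $m$
functions.
\end{proof}

With the $C^{\infty}$ topology, $\mathbb{G}$ is an open subset of a
separable Fr\'echet space, hence a second countable Baire space. The word
\emph{residual} will refer to this topology. Sard's theorem turns Lemma
\ref{lem:steer} into a statement about generic metrics.

\begin{lem}\label{lem:transverse}
Let $W$ be a compact submanifold of $S^{2m}$. For a residual set of metrics
$g$, the map $E_{g}$ is transverse to $W$ at every free tuple. If
\begin{equation}\label{eq:count}
\dim W<2m(n-1),
\end{equation}
then for these metrics $E_{g}$ maps no free tuple into $W$.
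\end{lem}

\begin{proof}
Let $\mathbf{v}_{0}$ be free for $g_{0}$, and apply Lemma \ref{lem:steer}
to this pair. For any metric $g$, put
\[
F_{g}(a,\mathbf{v})=E_{e^{2u_{a}}g}(\mathbf{v}).
\]
Since $F_{g_{0}}(a,\mathbf{v}_{a})=a$, the map $F_{g_{0}}$ is a submersion
at $(a_{0},\mathbf{v}_{0})$. The differential of $F_{g}$ is continuous in
$(g,a,\mathbf{v})$. Hence, after shrinking $A$, there are open
neighborhoods $\mathcal{N}$ of $g_{0}$ and $O$ of $\mathbf{v}_{0}$ such
that $F_{g}$ is a submersion on $A\times O$ for every $g\in\mathcal{N}$.

Let $K\subset O$ be a compact neighborhood of $\mathbf{v}_{0}$. Let
$\mathcal{B}$ be the set of $g\in\mathcal{N}$ for which $E_{g}$ fails to be
transverse to $W$ at some point of $K$. It is closed in $\mathcal{N}$,
because $K$ and $W$ are compact. For each $g\in\mathcal{N}$, Theorem
\ref{thm:Sard} gives parameters $a\to a_{0}$ with
$e^{2u_{a}}g\notin\mathcal{B}$, and these metrics converge to $g$. So
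$\mathcal{B}$ is nowhere dense.

Since $\mathbb{G}\times V^{m}$ is second countable, countably many of the
sets $\mathcal{N}\times\operatorname{int}K$ cover all pairs
$(g,\mathbf{v})$ with $\mathbf{v}$ free for $g$. Removing the corresponding
sets $\mathcal{B}$ from $\mathbb{G}$ proves the first assertion. The second
follows because $\dim S^{2m}-\dim V^{m}=2m(n-1)$.
\end{proof}

It remains to find free tuples. Given $x,y\in M$, call a geodesic $\gamma$
\emph{direct} if $\gamma^{-1}(\{x,y\})=\{0,1\}$. This includes loops at $x$
or at $y$.

\begin{lem}\label{lem:free}
Let $\gamma_{1},\dots,\gamma_{m}$ be direct geodesics, no two of which
agree up to orientation. Then all but finitely many times are private for
each $\gamma_{i}$. In particular the tuple is free, and it stays free if
its members are cut into finitely many pieces.
\end{lem}

\begin{proof}
Suppose that $\gamma_{i}(s)=\gamma_{j}(t)\notin\{x,y\}$ with
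$(i,s)\ne(j,t)$. The direction of a direct geodesic at an interior time
determines both the geodesic and the time: follow that direction both ways
until $\{x,y\}$ is reached. So the two directions here are not equal. If
they were opposite, $\gamma_{j}$ would be the reverse of $\gamma_{i}$,
which forces $i=j$ and $\gamma_{i}'(1/2)=0$. Hence the crossing is not
tangential.

Now divide the geodesics into finitely many arcs shorter than the
injectivity radius. Two such arcs with two common points share the segment
between them, and so are tangent at both. Each pair of arcs therefore
accounts for at most one crossing.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix a distance function on $M$ that induces its topology. For $N\ge1$, let
$\mathcal{F}_{N}$ be the set of triples $(x,y,g)$ that have a blocking set
of at most $N$ points, all at distance at least $1/N$ from $\{x,y\}$. Let
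$\mathcal{U}_{N}$ be the complement of the $C^{1}$-closure of
$\mathcal{F}_{N}$ in $M\times M\times\mathbb{G}$. Then $\mathcal{U}_{N}$ is
$C^{1}$-open, and every triple in $\bigcap_{N}\mathcal{U}_{N}$ is insecure.
We will prove two claims.

\begin{claim}\label{claim1}
For any $x,y\in M$ there is a residual set
$\mathcal{R}(x,y)\subset\mathbb{G}$ of metrics with the following
properties.
\begin{enumerate}
\item[(i)] Every geodesic from $x$ to $y$ is direct.
\item[(ii)] If $v\ne0$ and $\exp_{x}v=y$, then $\exp_{x}$ is a local
diffeomorphism at $v$.
\item[(iii)] Each point of $M\setminus\{x,y\}$ lies on at most two
geodesics from $x$ to $y$, counted up to orientation.
\end{enumerate}
\end{claim}

\begin{claim}\label{claim2}
If $g\in\mathcal{R}(x,y)$, then $(x,y,g)\in\mathcal{U}_{N}$ for every $N$.
\end{claim}

The theorem follows from these claims. For parts (1), (2) and (3), use the
$C^{1}$-open sets
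\[
\{g:(x,y,g)\in\mathcal{U}_{N}\},\qquad\mathcal{U}_{N},\qquad
\{(x,g):(x,x,g)\in\mathcal{U}_{N}\},
\]
respectively. In each case the intersection over $N$ meets every fiber
$\mathbb{G}$ in a residual set. It is therefore $C^{\infty}$-dense, and so
it is a dense $G_{\delta}$ set in every $C^{k}$ topology, $k\ge1$.

For Corollary \ref{cor}, choose a countable dense set $D\subset M$. The
metrics $g$ with $D\times D\times\{g\}\subset\bigcap_{N}\mathcal{U}_{N}$
form a $G_{\delta}$ set, which is dense because it contains
$\bigcap_{x,y\in D}\mathcal{R}(x,y)$. For such a $g$, the pairs $(x,y)$
with $(x,y,g)\in\bigcap_{N}\mathcal{U}_{N}$ form a $G_{\delta}$ set
containing $D\times D$. This set is dense in $M\times M$ and meets the
diagonal densely.

\begin{proof}[Proof of Claim \ref{claim1}]
Let $\Sigma=\pi^{-1}(\{x,y\})$, a compact manifold of dimension $n-1$.
Consider the compact submanifolds
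\begin{align*}
W_{1}&=\{(\xi,\xi):\xi\in\Sigma\}\subset S^{2},\\
W_{2}&=\{(\xi,\eta,\eta,\zeta):\xi,\eta,\zeta\in\Sigma\}\subset S^{4},\\
W_{3}&=\Sigma\times\Sigma\subset S^{2},\\
W_{4}&=\{(\xi_{i},\eta_{i},\eta_{i},\zeta_{i})_{i=1,2,3}:
\xi_{i},\zeta_{i}\in\Sigma,\
\pi(\eta_{1})=\pi(\eta_{2})=\pi(\eta_{3})\}\subset S^{12}.
\end{align*}
Let $\mathcal{R}(x,y)$ be the intersection of the four residual sets given
by Lemma \ref{lem:transverse}, with $m=1,2,1,6$, and let
$g\in\mathcal{R}(x,y)$. For $W_{1}$, $W_{2}$ and $W_{4}$, condition
\eqref{eq:count} reads
\[
n-1<2(n-1),\qquad3(n-1)<4(n-1),\qquad n+9(n-1)<12(n-1).
\]
These hold because $n\ge2$. So $E_{g}$ maps no free tuple into $W_{1}$,
$W_{2}$ or $W_{4}$. Every tuple to which we apply $E_{g}$ below is free, by
Lemma \ref{lem:free}.

(i) Suppose that a geodesic from $x$ to $y$ is not direct. Cut it at its
visits to $\{x,y\}$, and let $\sigma_{1},\sigma_{2}$ be the first two
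pieces. They are direct, and $\sigma_{2}$ starts in the direction in which
$\sigma_{1}$ ends. In particular, $\sigma_{2}$ is not the reverse of
$\sigma_{1}$. If $\sigma_{1}=\sigma_{2}$, then
$E_{g}(\sigma_{1})\in W_{1}$. Otherwise
$E_{g}(\sigma_{1},\sigma_{2})\in W_{2}$. Both are impossible.

(ii) By (i) the geodesic with initial velocity $v$ is direct, so $E_{g}$ is
transverse to $W_{3}$ at $v$. Since $W_{3}$ is a finite union of fibers of
$\pi\times\pi$, the map $(\pi\times\pi)\circ E_{g}$ is a submersion at $v$.
This map sends $w\in T_{p}M$ to $(p,\exp_{p}w)$, so the differential of
$\exp_{x}$ at $v$ is invertible.

(iii) Suppose that three geodesics from $x$ to $y$, distinct up to
orientation, pass through a point $z\notin\{x,y\}$. They are direct by (i).
Cut each of them in two at a visit to $z$. Then $E_{g}$ maps the six pieces
into $W_{4}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim2}]
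Suppose instead that triples $(x_{j},y_{j},g_{j})\in\mathcal{F}_{N}$
converge to $(x,y,g)$ in the $C^{1}$ topology. Let $P_{j}$ be blocking sets
as in the definition of $\mathcal{F}_{N}$. Along a subsequence they
converge, point by point, to a finite set $P\subset M\setminus\{x,y\}$. By
(iii), only finitely many $g$-geodesics from $x$ to $y$ meet $P$. By
Theorem \ref{thm:Serre}, there is one that misses $P$. Let $v$ be its
initial velocity.

Use a chart at $x$ to identify the nearby tangent spaces with
$\mathbb{R}^{n}$, and put $f=\exp_{x}^{g}$ and
$f_{j}=\exp_{x_{j}}^{g_{j}}$. The Christoffel symbols of $g_{j}$ converge
locally uniformly to those of $g$, which are smooth. By Gronwall's
inequality, $f_{j}\to f$ uniformly on bounded sets. Using (ii), choose a
closed ball $B$ centered at $v$, with $0\notin B$, so small that $f$ is a
diffeomorphism on a neighborhood of $B$ and the compact set
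$C=\{f(tw):0\le t\le1,\ w\in B\}$ misses $P$. Write $f^{-1}$ for the local
inverse. For large $j$ the continuous maps
\[
w\mapsto w-f^{-1}(f_{j}(w))+f^{-1}(y_{j})
\]
are defined on $B$, and they converge uniformly to the constant $v$. So
they eventually map $B$ into itself. Brouwer's theorem gives fixed points
$w_{j}\in B$, and these satisfy $f_{j}(w_{j})=y_{j}$.

The $g_{j}$-geodesic $t\mapsto f_{j}(tw_{j})$ thus joins $x_{j}$ to
$y_{j}$. For large $j$ it lies in any prescribed neighborhood of $C$, so it
misses the blocking set $P_{j}$. This contradiction proves the claim, and
with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
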